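\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\bE}{{\mathbb{E}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Consecutive integers with smooth parts of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the blocks $n+1,\dots,n+k$ in which a positive proportion of
the $k$-smooth parts have order of magnitude $k$. With no restriction on
$n$, we show that $n$ must be congruent, modulo almost all of these smooth
parts, to a fraction $u/v$ with $v=O(1)$ and $u=O(k)$. The proof rests on
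an equidistribution result for the quotients $n/a$ which is uniform in
$n$. We deduce that a block whose smooth parts are all at most $Ck$ is
congruent, modulo every integer up to $k/(\log k)^2$, to an interval
essentially contained in $[-Ck,Ck]$. The case $C=1$ was treated by
Erd\H{o}s, Lacampagne and Selfridge. Finally, we prove two conjectures of
Erd\H{o}s on smooth parts in the range $n\le\exp(k^{\theta})$, for every
$\theta<1$.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Erd\H{o}s and Selfridge \cite{ES} says that a
product of two or more consecutive positive integers is never a perfect
power. Its proof, like many others in the subject, studies the smooth
parts of the factors. For an integer $m\ne0$, write
$s_y(m)=\prod_{p\le y}p^{\ord_p(m)}$. Given a block $n+1,\dots,n+k$ with
$n\ge 0$, the product of the numbers $s_k(n+i)$ is a multiple of $k!$, and
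it divides $(k-1)!$ once at most $\pi(k)$ suitable factors are deleted. So
their geometric mean is essentially of order $k$. In this paper we
determine in which blocks the smooth parts themselves can be of order $k$.

The obvious examples are the blocks with $n=O(k)$, and those obtained from
them by adding to $n$ a multiple of a large power of $k!$. Erd\H{o}s,
Lacampagne and Selfridge \cite{ELS} proved that, if $s_k(n+i)\le k$ for
all $i$, then these numbers are a permutation of $1,\dots,k$. As far as we
know, no structural result was available when $k$ is replaced by $Ck$ with
a fixed $C>1$, or when only a proportion of the terms is restricted. The
question depends on the distribution of $n/a$ modulo $1$ for $a$ of order
$k$, and Vinogradov's method (see \cite[Chapter 8]{IK}) gives information
on it only while $\log n$ is smaller than about $(\log k)^{3/2}$.

The closest earlier work concerns perfect powers. Pratt \cite{Pr} and Xu
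\cite{Xu} showed that, if the product of $k$ terms of a primitive
arithmetic progression is a perfect power, then many of the smooth parts
are close to $k$ in size. For large exponents, Xu then proved that the
progression is congruent to one of small height modulo most primes up to
$k$. He obtained the necessary congruences from Frey curves and level
lowering. Our main result shows that, for consecutive integers, the size
of the smooth parts alone forces a conclusion of this kind.

\begin{thm}\label{main}
Let $C\ge1$ and $\varepsilon>0$. There is a constant $K=K(C,\varepsilon)$
with the following property. Let $n\ge0$ and $k\ge1$ be integers, let
$T\subset\{1,\dots,k\}$, and suppose that for each $i\in T$ we have
$n+i=a_ir_i$, where $k/C\le a_i\le Ck$ and $r_i$ has no prime factor
$p\le\sqrt k$. Then there are integers $u,v$, with $1\le v\le K$ and
$|u|\le Kk$, such that $a_i$ divides $vn-u$ for all but at most
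$\varepsilon k$ indices $i\in T$.
\end{thm}

Since $v(n+i)=(vn-u)+(u+vi)$, the conclusion says equally that $a_i$
divides $u+vi$, a number of order at most $k$. The denominator $v$ cannot
be dispensed with (Example \ref{ex}). It disappears, however, when all the
terms are restricted.

\begin{thm}\label{all}
Let $C\ge1$, and let $k$ be large enough in terms of $C$. If
$s_k(n+i)\le Ck$ for $i=1,\dots,k$, then there is an integer $u$ such that
$$n\equiv u\pmod q\quad\mbox{for every positive integer }
q\le k/(\log k)^2,$$
and $|u+i|\le Ck+O_C(\sqrt k)$ for $i=1,\dots,k$.
\end{thm}

Erd\H{o}s conjectured that the least $k$-smooth part in a block of length
$k$ is $o(k)$, and that a run of consecutive integers with distinct
$k$-smooth parts has length at most $(1+o(1))k$ (see \cite{Er,EG} for this
circle of problems). We prove both statements in the following range. We
make no claim about them for larger $n$.

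\begin{cor}\label{erdos}
Let $0<\theta<1$ and $\delta>0$. If $y$ is a large enough integer and
$0\le n\le\exp(y^\theta)$, then
\begin{itemize}
\item[(i)] $s_y(n+i)\le\delta y$ for some $i$ with $1\le i\le y$;
\item[(ii)] two of the numbers $s_y(n+i)$ with $1\le i\le(1+\delta)y$ are
equal.
\end{itemize}
\end{cor}

The paper is organized as follows. In section \ref{sec_exc} we collect the
standard tools we need, and we attach to a block at most one exceptional
fraction $u/v$. Section \ref{sec_equi} contains the main step: the
quotients $n/a$ are equidistributed, unless all the large prime factors of
$a$ divide $vn-u$. In section \ref{sec_height} we combine this with a
sieve, we bound the height of the exceptional fraction, and we obtain
Theorem \ref{main}. Theorem \ref{all} is proved in section \ref{sec_all}.
The last section contains the proof of Corollary \ref{erdos} and some
problems that remain open.

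\section{The exceptional fraction}\label{sec_exc}

We write $e(t)=e^{2\pi it}$, we use $\bE$ for averages, and $p$ always
denotes a prime. Besides the prime number theorem and Mertens' estimates,
we will use the following known results.

\begin{itemize}
\item[(A)] If $\mathcal P$ is a set of primes not exceeding $B$, the
number of positive integers $b\le B$ with no prime factor in $\mathcal P$
is $\ll B\exp(-\sum_{p\in\mathcal P}1/p)$ \cite[Theorem 2.2]{HR}.
\item[(B)] Remove from $H$ consecutive integers $\nu_p\le2$ residue
classes modulo each odd prime $p\le Z$. If $\log H/\log Z\to\infty$, then
$(1+o(1))H\prod_p(1-\nu_p/p)$ integers remain, uniformly in the interval
and in the classes \cite[Theorem 2.5]{HR}.
\item[(C)] If $\omega(a)$ counts the prime factors of $a$ in a set
$\mathcal P$ of primes not exceeding $A$, and
$\sigma=\sum_{p\in\mathcal P}1/p$, then
$\sum_{a\le A}(\omega(a)-\sigma)^2\ll A\sigma$. This is the
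Tur\'an--Kubilius inequality \cite[Chapter 4]{El}.
\item[(D)] For any complex numbers $c_d$ we have the large sieve
inequality \cite[Theorem 7.13]{IK}
$$\sum_{m\le Q}\ \sum_{\chi\bmod m\ \mathrm{primitive}}
\Big|\sum_{d\le N}c_d\chi(d)\Big|^2\le(N+Q^2)\sum_{d\le N}|c_d|^2.$$
\item[(E)] The mean of $J$ independent random variables with values in
$[-1,1]$ differs from its expectation by more than $t$ with probability at
most $2\exp(-Jt^2/2)$ \cite{Ho}.
\end{itemize}

From now on $k$ is large, every $o(\cdot)$ refers to $k\to\infty$ and is
uniform in $n$, and
$$L=\log\log k,\qquad z=\exp(L^8).$$
We say that a fraction $u/v$, in lowest terms, is \emph{exceptional} for
$(n,k)$ if
$$1\le v\le z,\qquad |u|\le z^2k\qquad\mbox{and}\qquad
\sum_{p\le k,\ p\nmid vn-u}\frac1p\le\frac L3.$$

\begin{lem}\label{unique}
For $k$ large, there is at most one exceptional fraction.
\end{lem}

\begin{proof}
Suppose that $u/v\ne u'/v'$ are exceptional. The primes $p\le k$ dividing
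both $vn-u$ and $v'n-u'$ have reciprocal sum at least $L/3+O(1)$. They all
divide $v'u-vu'$, a non-zero integer of absolute value at most $k^2$. Such
an integer has $O(\log k)$ prime factors, so their reciprocal sum is at
most $\sum_{p\le\log k}1/p+O(1)=\log L+O(1)$. This is a contradiction.
\end{proof}

If there is an exceptional fraction $u/v$, we denote by $\cA$ the set of
positive integers having a prime factor $p>z$ with $p\nmid vn-u$. If there
is none, we denote by $\cA$ the set of positive integers having a prime
factor $p>z$. In both cases, membership in $\cA$ is not affected by
multiplication by primes $p\le z$.

\section{Equidistribution of the quotients $n/a$}\label{sec_equi}

This section is devoted to the proof of the following estimate, in which
$n$ may be arbitrarily large.

\begin{prop}\label{equi}
Fix $C\ge1$ and a rational number $\rho\ne0$. Then
$$\sum_{a\le Ck,\ a\in\cA}e(\rho n/a)=o(k).$$
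\end{prop}

We first describe the argument. We write $a=mdb$, where $m$ and $d$ are
small primes, and we sort the integers $b$ according to the residues of
$\lfloor\rho n/b\rfloor$ modulo a few randomly chosen primes $d$. If the
sum is large, two integers $b$ in the same class must then give the same
residue modulo many of the primes $m$. There are far more than $\log k$
such primes, and this will produce an exceptional fraction.

Put $X=\rho n$ and $y_b=\lfloor X/b\rfloor$. We argue by contradiction. So
we assume, for the rest of the section, that there are $\eta\in(0,1)$ and
a sequence of pairs $(n,k)$, with $k\to\infty$, such that
\begin{equation}\label{large}
\Big|\sum_{a\le Ck,\ a\in\cA}e(X/a)\Big|\ge\eta k.
\end{equation}
Implied constants may depend on $C$, $\rho$ and $\eta$. We set
$\kappa=\eta/(6C)$. The first lemma is the familiar use of (C) to
introduce prime factors, as in \cite{Ka}.

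\begin{lem}\label{factor}
There are intervals
$$(M,(1+\kappa)M]\subset[(\log k)^2,\exp(L^2)],\qquad
(P,(1+\kappa)P]\subset[\exp(L^3),\exp(L^4)]$$
such that, with $B=Ck/(MP)$ and $\cB=\cA\cap[1,B]$, we have
$$\sum_{b\in\cB}\Big|\bE_{m,d}\,e\Big(\frac{y_b}{md}\Big)\Big|
\ge\frac{\eta}{13C}\,B.$$
Here $m$ runs over the primes of the first interval and $d$ over those of
the second.
\end{lem}

\begin{proof}
Consider the intervals $((1+\kappa)^j,(1+\kappa)^{j+1}]$ contained in
$[(\log k)^2,\exp(L^2)]$. Let $\omega_1(a)$ count the prime factors of $a$
in their union, and let $\sigma_1$ be the reciprocal sum of the primes in
this union. Define $\omega_2$ and $\sigma_2$ in the same way from
$[\exp(L^3),\exp(L^4)]$. Both $\sigma_1$ and $\sigma_2$ are
$\log L+O(1)$. By (C) and the Cauchy--Schwarz inequality,
$$\sum_{a\le Ck}\Big|\frac{\omega_1(a)\omega_2(a)}{\sigma_1\sigma_2}-1
\Big|=o(k).$$
All the primes involved are smaller than $z$. Hence the sum in
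(\ref{large}) equals
$$\frac1{\sigma_1\sigma_2}\sum_{m,d}\ \sum_{b\le Ck/(md),\ b\in\cA}
e\Big(\frac X{mdb}\Big)+o(k),$$
where for the moment $m$ and $d$ run over the primes of the two unions.

For $m\in(M,(1+\kappa)M]$ and $d\in(P,(1+\kappa)P]$, we extend the range
of $b$ to $b\le Ck/(MP)$. This adds at most $3\kappa Ck/(md)+1$ terms, so
it changes the whole expression by at most $\eta k/2+o(k)$. The new
expression has absolute value at least $\eta k/3$. Moreover, the sum of
$Ck/(MP)$ over all pairs $(m,d)$ is at most $4Ck\sigma_1\sigma_2$.
Therefore some pair of intervals satisfies
$$\sum_{b\in\cB}|\bE_{m,d}\,e(X/(mdb))|\ge\eta B/(12C).$$
Replacing $X/b$ by $y_b$ changes the left hand side by $O(B/(MP))$.
\end{proof}

We fix these intervals, and we note that $\sqrt k\le B\le k$. For an
integer $t$, let $f(t)$ be the proportion of the primes $m$ that divide
$t$. The number of primes $m$ is $\gg M/\log M\gg(\log k)^2/L$, so
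\begin{equation}\label{few}
f(t)=o(1)\quad\mbox{uniformly for }0<|t|\le k^5.
\end{equation}
Next, we replace the primes $d$ by a small sample of them.

\begin{lem}\label{sample}
Let $J=\lfloor L^3\rfloor$ and $\eta_1=\eta/(14C)$. There are primes
$d_1,\dots,d_J$ in $(P,(1+\kappa)P]$, not necessarily distinct, such that
the function
$$G(t)=\bE_{m,j}\,e\Big(\frac t{md_j}\Big)$$
has the following properties:
\begin{itemize}
\item[(i)] $\sum_{b\in\cB}|G(y_b)|\ge\eta_1B$;
\item[(ii)] $|G(t)|\le f(t)+o(1)$, uniformly for all the integers $t$
divisible by $q=d_1\cdots d_J$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V(m)=\sum_\chi|\bE_d\,\chi(d)|^2$, where $\chi$ runs over the
non-principal characters modulo $m$. Since $M^2\le P$, inequality (D)
gives $\sum_mV(m)\ll\log P\le L^4$. We call $m$ \emph{regular} if
$V(m)\le1/L$. All but $O(L^5)$ of the primes $m$ are regular, so the
others form a proportion $o(1)$. Let $\bar d$ denote the inverse of $d$
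modulo $m$. If $m$ is regular and $m\nmid t$, we expand
$d\mapsto e(t\bar d/m)$ in characters. The Gauss sums have modulus $\sqrt
m$, except for the principal one, which has modulus $1$. Thus
$$|\bE_d\,e(t\bar d/m)|\le\frac{1+\sqrt{m(m-2)V(m)}}{m-1}=o(1).$$

Choose $d_1,\dots,d_J$ independently and uniformly among the primes $d$.
By (E), applied to the real and imaginary parts, the probability that
$$|\bE_j\,e(t\bar d_j/m)-\bE_d\,e(t\bar d/m)|>2L^{-1/4}$$
is at most $4\exp(-J/(2\sqrt L))$ for each pair $(m,t\bmod m)$. There are
at most $\exp(2L^2)$ pairs, so with probability $1-o(1)$ this happens for
none of them. If $q\mid t$, then $e(t/(md_j))=e(t\bar d_j/m)$. Hence the
regular primes $m\nmid t$ contribute $o(1)$ to $G(t)$, and (ii) follows.

On the other hand, for each $b$ the expectation of
$|G(y_b)-\bE_{m,d}\,e(y_b/(md))|$ is at most $J^{-1/2}$. So, with
probability at least $1/2$, the sum of these quantities over $b\in\cB$ is
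at most $2BJ^{-1/2}$. In that case (i) follows from Lemma \ref{factor}.
\end{proof}

Observe that $q\le\exp(L^7)$. We now look at the integer points
$(b,by_b)$, which lie in the strip of ordinates $(X-B,X]$. The next lemma
puts many of them on lines through a single point of the vertical axis.
The comparison of common prime divisors with heights is that of
Gallagher's larger sieve \cite{Ga}. It is used in the same way to identify
a common intercept in \cite[Proposition 4.1]{Xu}.

\begin{lem}\label{lines}
There are a rational number $\lambda$ and a real number $H\ll Lq$ such
that $|X-\lambda|\le(1+H)B$, and such that $\gg B$ integers $b\in\cB$ have
the following property: $h\lambda\in b\bZ$ for some integer $h$ with
$1\le h\le H$.
\end{lem}

\begin{proof}
We divide $\cB$ into classes according to $y_b$ modulo $q$, and we write
$\cC(b)$ for the class of $b$. Choose complex numbers $c_b$ of modulus one
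with $|G(y_b)|=c_bG(y_b)$. For each class $\cC$, the Cauchy--Schwarz
inequality and Lemma \ref{sample}(ii) give
$$\Big(\sum_{b\in\cC}|G(y_b)|\Big)^2
\le\bE_{m,j}\Big|\sum_{b\in\cC}c_b\,e\Big(\frac{y_b}{md_j}\Big)\Big|^2
\le\sum_{b,b'\in\cC}\big(f(y_b-y_{b'})+o(1)\big).$$
We divide by $|\cC|$ and sum over the classes. By Lemma \ref{sample}(i)
and the Cauchy--Schwarz inequality once more,
\begin{equation}\label{coll}
\sum_{b\in\cB}\frac1{|\cC(b)|}\sum_{b'\in\cC(b)}f(y_b-y_{b'})
\ge(\eta_1^2-o(1))B.
\end{equation}
Put $\eta_2=\eta_1^2/3$. We call $(b,b')$ a \emph{good pair} if $b\ne b'$,
both lie in the same class, this class has at least $B/(Lq)$ elements, and
$f(y_b-y_{b'})\ge\eta_2$. We give it the weight $1/|\cC(b)|$. In
(\ref{coll}), the smaller classes contribute at most $B/L$, the terms with
$b=b'$ at most $q$, and the terms with $f(y_b-y_{b'})<\eta_2$ at most
$\eta_2B$. So the good pairs have total weight at least $\eta_2B$.

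For a good pair, the line through $(b,by_b)$ and $(b',b'y_{b'})$ meets the
vertical axis at the ordinate
$$\lambda=\frac{bb'(y_b-y_{b'})}{b'-b}
=X+\frac{(by_b-X)b'-(b'y_{b'}-X)b}{b'-b}.$$
Hence $\lambda$ has denominator at most $B$, and $|\lambda-X|\le B^2$. By
(\ref{few}) applied to $b'-b$, the numerator of $\lambda$ is divisible by
a proportion at least $\eta_2/2$ of the primes $m$. If
$\lambda\ne\lambda'$ arise in this way, a prime dividing both numerators
divides the numerator of $\lambda-\lambda'$, which is non-zero and of
absolute value at most $2B^4$. By (\ref{few}), this holds for a proportion
$o(1)$ of the primes $m$. By inclusion and exclusion, at most $3/\eta_2$
values of $\lambda$ can occur.

We fix a value $\lambda$ whose good pairs have total weight at least
$2\eta_3B$, where $\eta_3=\eta_2^2/6$. At least $\eta_3B$ integers
$b\in\cB$ then have at least $\eta_3|\cC(b)|$ partners $b'$ giving this
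value. Let $b$ be one of them and put $H=2Lq/\eta_3$. The line through
$(0,\lambda)$ and $(b,by_b)$ contains at least $2B/H$ of the points
$(b',b'y_{b'})$. Let $\xi$ be its slope, and let $h$ be the denominator of
$\xi$. The abscissas of these points are distinct, lie in $[1,B]$ and are
congruent modulo $h$. Since $B\ge H$, it follows that $h\le H$. Two of the
abscissas differ by at least $B/H$, while the ordinates differ by less
than $B$, so $|\xi|\le H$. Finally, $\lambda=by_b-\xi b$. This shows that
$|X-\lambda|\le(1+H)B$ and that $h\lambda=b(hy_b-h\xi)\in b\bZ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
Take $\lambda$ and $H$ from Lemma \ref{lines}, and write
$$\frac uv=n-\frac\lambda\rho=\frac{X-\lambda}\rho$$
in lowest terms. Then $v\ll H$ and $|u|\ll H^2k$. Since $H=o(z)$, we have
$v\le z$ and $|u|\le z^2k$.

Let $b$ be one of the $\gg B$ integers given by the lemma, and let $p>z$
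be a prime factor of $b$. Then $p$ divides $h\lambda$, and it does not
divide $h$ or the numerator of $\rho$. So $p$ divides
$vn-u=v\lambda/\rho$. By (A), the primes in $(z,B]$ not dividing $vn-u$
have reciprocal sum $O(1)$. The primes up to $z$ and those in $(B,k]$ have
reciprocal sum $8\log L+O(1)$. Therefore $u/v$ is the exceptional
fraction. But we have just seen that every prime factor $p>z$ of $b$
divides $vn-u$, and this contradicts $b\in\cA$.
\end{proof}

\section{The height of the exceptional fraction}\label{sec_height}

In this section we prove Theorem \ref{main}, and we keep its notation. The
first step is to sieve the cofactors $r_i$ by finitely many primes.

\begin{lem}\label{sieve}
The number of $i\in T$ with $a_i\in\cA$ is $o(k)$.
\end{lem}

\begin{proof}
Fix a positive integer $W$. For $k$ large, $r_i$ is an integer coprime to
$W$ in the interval $(n/a_i,n/a_i+C]$, and the pair $(a_i,r_i)$ determines
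$i$. So the number we want is at most
$\sum_{a\le Ck,\,a\in\cA}\Phi(n/a)$, where $\Phi(t)$ counts the integers
coprime to $W$ in $(t,t+C]$. The step function $\Phi$ has period $W$ and
mean value $C\varphi(W)/W$. Hence it is bounded above by a trigonometric
polynomial of period $W$ whose mean value is $2C\varphi(W)/W$. We apply
Proposition \ref{equi} to each of its non-zero frequencies, and we obtain
the bound $2C^2k\varphi(W)/W+o(k)$. The lemma follows, as $\varphi(W)/W$
can be made arbitrarily small.
\end{proof}

For the remaining indices we will compare the small prime factors of $n+i$
and $u+vi$. Put $Z=\exp(L^{10})$. The following lemma is the Kubilius
model (see \cite[Chapter 3]{El}) for two linear forms.

\begin{lem}\label{model}
Let $u,v$ be coprime integers with $v\ge 1$, and consider the vector
$$\big(\ord_p(n+i),\ord_p(u+vi)\big)_{p\le Z}.$$
Its distribution for $i$ uniform in $\{1,\dots,k\}$ and its distribution
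for $i$ taken with the Haar measure of $\prod_{p\le Z}\bZ_p$ differ by
$o(1)$ in total variation, uniformly in $n$, $u$ and $v$.
\end{lem}

\begin{proof}
To a value $(\alpha_p,\beta_p)_p$ of the vector we attach the product $R$
of the numbers $p^{1+\max(\alpha_p,\beta_p)}$, taken over $p=2$ and the
primes with $(\alpha_p,\beta_p)\ne(0,0)$. For the Haar measure, the mean
of $\log R$ is $O(\log Z)=o(\log k)$. So $R\le\sqrt k$ with probability
$1-o(1)$. The integers $i$ giving a fixed value form a union of classes
modulo $R$, from which one or two classes are removed modulo each prime
$p\le Z$ not dividing $R$. If $R\le\sqrt k$, we apply (B) in each class
modulo $R$. We find that the two probabilities of this value agree up to a
factor $1+o(1)$, uniformly. Summing over these values proves the lemma.
\end{proof}

Define
$$\Delta_p(i)=\ord_p(u+vi)-\ord_p(n+i),\qquad
F(i)=\sum_{p\le Z}\Delta_p(i)\log p.$$

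\begin{lem}\label{anti}
Let $I$ be a real interval of length $|I|$ and let $w\ge4$. For the Haar
measure,
$$\bP\big(F\in I\mbox{ and }\Delta_p\ne0\mbox{ for some }w<p\le Z\big)
\ll\frac{|I|+1}{\log w},$$
with an absolute implied constant.
\end{lem}

\begin{proof}
The variables $\Delta_p$ are independent. For $p>w$ we have
$\bP(|\Delta_p|\ge2)\le2/p^2$ and $\bP(\Delta_p=0)\ge1/2$, and each of the
values $\pm1$ has probability at most $1/p$. The events $|\Delta_p|\ge2$
contribute $O(1/w)$ in total. Put $F_p=F-\Delta_p\log p$, which is
independent of $\Delta_p$. For each sign,
$$\bP(F\in I,\ \Delta_p=\pm1)\le\frac1p\,\bP(F_p\pm\log p\in I)
\le\frac2p\,\bP(F\pm\log p\in I).$$
We sum over $p>w$. For each value of $F$, Mertens' estimate shows that the
primes $p>w$ with $F\pm\log p\in I$ have reciprocal sum
$O((|I|+1)/\log w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may suppose that $\varepsilon<1$, and it is enough to obtain at most
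$5\varepsilon k$ exceptions. We may also suppose that $k$ is large in
terms of $C$ and $\varepsilon$, since otherwise $u=0$ and
$v=\lfloor Ck\rfloor!$ will do.

Each $a\ge k/C$ divides at most $C+1$ terms of the block. So any set of
$o(k)$ values of $a$ accounts for only $o(k)$ indices. There are $O(k/z)$
integers $a\le Ck$ divisible by the square of a prime $p>z$. There are
$O(k/L)$ with $s_z(a)>\exp(L^9)$, because
$\sum_{a\le Ck}\log s_z(a)\ll k\log z$. Together with Lemma \ref{sieve},
this shows that all but $o(k)$ indices $i\in T$ satisfy
\begin{equation}\label{typ}
a_i\notin\cA,\qquad c_i:=a_i/s_z(a_i)\mbox{ is square-free},\qquad
c_i\ge\frac k{C\exp(L^9)}>1.
\end{equation}
If there is no exceptional fraction, no index satisfies (\ref{typ}). Then
$|T|=o(k)$ and there is nothing to prove. So let $u/v$ be the exceptional
fraction, and put $Y=v+|u|/k$.

We have $|u+vi|\le Yk$ for all $i$. Moreover,
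\begin{equation}\label{size}
|u+vi|\ge\varepsilon Yk/3
\end{equation}
for all but at most $2\varepsilon k+1$ indices. Indeed, if $|u|>2vk$ then
$|u+vi|\ge|u|/2\ge Yk/3$. Otherwise $Y\le3v$, and $|u+vi|<\varepsilon vk$
has at most $2\varepsilon k+1$ solutions.

Let $i\in T$ satisfy (\ref{typ}) and (\ref{size}). Then $c_i$ divides
$vn-u$ and $n+i$, so it divides $u+vi$. The quotient is non-zero and has
absolute value at most $2Cz^2\exp(L^9)\le Z$. Hence $a_i$ and $u+vi$ have
the same valuation at every prime $p>Z$. At the primes $p\le Z$, the
numbers $a_i$ and $n+i$ have the same valuation, since $Z\le\sqrt k$.
Therefore
$$F(i)=\log\frac{|u+vi|}{a_i}\in
I:=\big[\log(\varepsilon Y/(3C)),\ \log(CY)\big].$$

The length of $I$ depends only on $C$ and $\varepsilon$. We choose
$w=w(C,\varepsilon)$ so that the probability in Lemma \ref{anti} is at
most $\varepsilon$. Then we choose a power $N=N(C,\varepsilon)$ of
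$\prod_{p\le w}p$ so that $s_w(n+i)$ and $s_w(u+vi)$ both divide $N$ with
Haar probability at least $1-\varepsilon$. By Lemma \ref{model}, all but
at most $5\varepsilon k$ indices $i\in T$ satisfy (\ref{size}) and
$$\frac{|u+vi|}{a_i}=\frac{s_w(u+vi)}{s_w(n+i)},\qquad
s_w(u+vi)\mid N,\qquad s_w(n+i)\mid N.$$
For such an index, $a_i$ divides $N(u+vi)$, and hence it divides
$Nvn-Nu$. If there is no such index, the theorem is trivial. If there is
one, then $\varepsilon Yk/3\le|u+vi|\le NCk$, so $Y\le3CN/\varepsilon$.
Thus the pair $(Nu,Nv)$ has the required properties, with
$K=3CN^2/\varepsilon$.
\end{proof}

\begin{exmp}\label{ex}
Let $Q$ be the odd part of $((2k+1)!)^2$, and choose $n$ with
$2n\equiv1\pmod Q$. Then $n+i$ and $2i+1$ have the same valuation at each
odd prime $p\le k$. So $s_k(n+i)=2i+1$ whenever $n+i$ is odd and $2i+1$ is
composite, which happens for $(1/2+o(1))k$ indices. The fraction here is
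$u/v=1/2$.
\end{exmp}

We will use the theorem mostly in the following form.

\begin{cor}\label{primes}
Let $C\ge1$ and $\delta>0$. There is $K=K(C,\delta)$ such that, if at
least $\delta k$ of the numbers $s_k(n+1),\dots,s_k(n+k)$ lie in
$[k/C,Ck]$, then there are integers $u,v$ with $1\le v\le K$, $|u|\le Kk$
and
$$\sum_{p\le k,\ p\nmid vn-u}\frac1p\le K.$$
\end{cor}

\begin{proof}
By Theorem \ref{main} with $\varepsilon=\delta/2$, the integer $vn-u$ has
at least $\delta k/(2C+2)$ distinct positive divisors up to $Ck$. Now
apply (A) to the primes that do not divide it.
\end{proof}

\begin{rem}\label{many}
Suppose that the primes $p\le k$ outside a set $\mathcal P$ have
reciprocal sum at most $K$, and put $c=\exp(-K-2)$. For $k$ large, the
primes of $\mathcal P$ in $(k^c,k]$ have reciprocal sum at least $1$, so
there are at least $k^c$ of them. In the situation of Corollary
\ref{primes}, according as $vn-u$ vanishes or not, we conclude that either
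$n\le Kk$ or $n\ge\exp(k^{c/2})$.
\end{rem}

\section{Blocks with all the smooth parts at most $Ck$}\label{sec_all}

We say that $(n,k)$ is \emph{$C$-bounded} if $s_k(n+i)\le Ck$ for
$i=1,\dots,k$. The proof of Theorem \ref{all} uses that this property
passes to the multiples of any integer $q\le k$ in the block.

\begin{lem}\label{sub}
Let $(n,k)$ be $C$-bounded.
\begin{itemize}
\item[(i)] At least $k/2$ of the numbers $s_k(n+i)$ are at least
$k/(e^2C)$.
\item[(ii)] If $1\le q\le k$, $n'=\lfloor n/q\rfloor$ and
$k'=\lfloor k/q\rfloor$, then $(n',k')$ is $2C$-bounded.
\item[(iii)] With this notation, let $1\le v,v'\le K$, $|u|\le Kk$ and
$|u'|\le Kk'$. If $vn-u$ and $v'n'-u'$ have a common divisor greater than
$3K^2k$, then $q$ divides $v'(vn-u)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $k!$ divides $\prod_is_k(n+i)$, the non-negative numbers
$\log(Ck/s_k(n+i))$ have mean at most $1+\log C$. This gives (i). For
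$1\le j\le k'$, the integer $q(n'+j)$ belongs to the block. Hence
$qs_{k'}(n'+j)\le Ck\le2Cqk'$, which is (ii). For (iii), we have
$$qv(v'n'-u')-v'(vn-u)=v'u-qvu'-vv'(n-qn').$$
The right hand side has absolute value at most $3K^2k$, so both sides
vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
We first prove a weaker statement.

\smallskip
$(*)$ \emph{For each $C$ there are $K_1$ and $A$ such that, if $(n,k)$ is
$C$-bounded and $k$ is large, then there are $u,v$ with $1\le v\le K_1$
and $|u|\le K_1k$ for which $vn-u$ is divisible by every
$q\le k/(\log k)^A$.}
\smallskip

By Lemma \ref{sub}(i), Corollary \ref{primes} applies to all the
$2C$-bounded blocks, with an integer constant $K$ depending only on $C$.
Let $(u,v)$ be the pair it gives for $(n,k)$. Put $c=\exp(-2K-2)$ and
$A=2/c$, and let $q\le k/(\log k)^A$. Let $(u',v')$ be the pair given for
the block $(n',k')$ of Lemma \ref{sub}(ii). By Remark \ref{many}, at least
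$k'^{\,c}\ge(\log k)^2/2$ primes divide both $vn-u$ and $v'n'-u'$. Their
product exceeds $3K^2k$. By Lemma \ref{sub}(iii), $q$ divides
$K!\,(vn-u)$. This proves $(*)$.

Now let $K_1$ be an integer as in $(*)$ for the constant $2C$, and let
$(u,v)$ be the corresponding pair for $(n,k)$. Take
$q\le k/(\log k)^{7/4}$ and apply $(*)$ also to $(n',k')$. For $k$ large,
both $vn-u$ and $v'n'-u'$ are divisible by all the integers up to
$k'^{\,2/3}\gg(\log k)^{7/6}$. The least common multiple of these integers
exceeds $3K_1^2k$, so $q$ divides $K_1!\,(vn-u)$. Multiplying $(u,v)$ by
$K_1!$, we obtain a pair $(u_1,v_1)$, with $v_1\ll_C1$ and $u_1\ll_Ck$,
such that $v_1n-u_1$ is divisible by every $q\le k/(\log k)^{7/4}$.

In particular $v_1$ divides $u_1$, and we now put $u=u_1/v_1$. If
$q\le k/(\log k)^2$, then $v_1q$ divides $v_1(n-u)$, so
$n\equiv u\pmod q$.

It remains to bound $U=\max_i|u+i|$. We know that $(k-1)/2\le U\ll_Ck$,
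and every integer in $[U-(k-1)/2,U]$ is one of the numbers $|u+i|$. Let
$t$ be the largest integer with $t(t+1)\le U$. Then
$t(t+1)=U-O_C(\sqrt k)$, so $t(t+1)=|u+i|$ for some $i$. The coprime
integers $t$ and $t+1$ are smaller than $k/(\log k)^2$, so both divide
$n-u$. Hence $t(t+1)$ divides $s_k(n+i)$, and $U\le Ck+O_C(\sqrt k)$.
\end{proof}

\section{Two conjectures of Erd\H{o}s and some problems}

Both parts of Corollary \ref{erdos} will follow from the next proposition.
It says that, in the range $n\le\exp(k^\theta)$, a block far from the
origin must have smooth parts much smaller than $k$.

\begin{prop}\label{tight}
Let $0<\theta<1$ and $A>0$. Suppose that $n\le\exp(k^\theta)$, that
$\sqrt k\le y\le k$, and that the numbers $a_i=s_y(n+i)$ satisfy
$$\sum_{i\le k,\ a_i<k}\log(k/a_i)\le Ak.$$
Then $n\ll k$, with a constant depending only on $\theta$ and $A$.
\end{prop}

\begin{proof}
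We may assume that $k$ is large. We begin with the deletion argument of
Erd\H{o}s (see \cite{ES}). For each $p\le k$, delete an index at which
$\ord_p(n+i)$ is maximal. Each power $p^j$ divides at most
$\lfloor(k-1)/p^j\rfloor$ of the remaining terms, so the product of the
remaining $a_i$ divides $(k-1)!$. Hence the sum of $\log(a_i/k)$ over
these indices is at most $\pi(k)\log k\ll k$. By the hypothesis, the sum
of $|\log(a_i/k)|$ over them is also $O(k)$.

Fix $\theta'$ with $\max(\theta,1/2)<\theta'<1$, and put
$\varepsilon=\frac13\log(1/\theta')$. By the above, there is
$C=C(\theta,A)$ such that $k/C\le a_i\le Ck$ for all but $\varepsilon k$
indices. Theorem \ref{main} gives $K$, $u$ and $v$ such that all but
$2\varepsilon k$ indices satisfy
\begin{equation}\label{div}
a_i\ge k/C,\qquad a_i\mid vn-u,\qquad a_i\mid u+vi.
\end{equation}

Suppose that $vn-u\ne0$. This integer has $O(k^\theta)$ prime factors, so
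the primes $p\in(k^{\theta'},k]$ not dividing it have reciprocal sum
$3\varepsilon+o(1)$. Each of them is coprime to $v$, so it divides at
least $k/p-2$ of the non-zero numbers $u+vi$. None of these numbers has
two such prime factors, because $|u+vi|\le2Kk$. We obtain
$(3\varepsilon+o(1))k$ indices in this way, and one of them satisfies
(\ref{div}). For this index and its prime $p$ we have
$|u+vi|/a_i\le2KC<p$. So $p$ divides $a_i$, and hence it divides $vn-u$,
which is a contradiction. Therefore $n=u/v\le Kk$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{erdos}]
We may assume that $\delta<1$. If (i) fails, Proposition \ref{tight}
applies with $k=y$ and $A=\log(1/\delta)$, so $n\ll y$. We also have
$n+1\ge s_y(n+1)>\delta y$. By the prime number theorem, the interval
$(\max(n,y),n+y]$ contains a prime. Its $y$-smooth part is $1$, which is a
contradiction.

If (ii) fails, take $k=\lfloor(1+\delta)y\rfloor$. The $a_i$ are distinct
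and $\sum_{a\le k}\log(k/a)\le k$, so the proposition applies with $A=1$,
and $n\ll y$. The interval $(\max(n,y),n+k]$ has length at least $k-y$, so
it contains two primes. Both have $y$-smooth part $1$, which is again a
contradiction.
\end{proof}

We end with two problems that our method does not solve. The first is to
widen the window in Theorem \ref{main}. We expect that, if $\gamma$ is
small in terms of $\delta$, a block with $\delta k$ smooth parts in
$[k^{1-\gamma},k^{1+\gamma}]$ must also be congruent, modulo many primes,
to a fraction of height $k^{O(1)}$. To follow our proof, one would need to
save a power of $k$ in Proposition \ref{equi}. The sample of Lemma
\ref{sample} would then be so large that $q>B$.

The second is the question of Erd\H{o}s and Graham \cite{EG} of whether
the numbers $s_k(n+1),\dots,s_k(n+k)$ always take $\gg k$ distinct values.
This is equivalent to the existence of $c>0$ such that at least $ck$ of
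them always exceed $ck$. Theorem \ref{main} describes the blocks in which
this happens through values of order $k$. In all the other blocks, one has
to show that a positive proportion of the smooth parts are much larger
than $k$.

\end{document}
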